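\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{{\bf g}}
\newcommand{\h}{{\bf h}}
\newcommand{\kk}{{\bf k}}
\newcommand{\ca}{{\bf a}}
\newcommand{\K}{{\cal K}}
\newcommand{\D}{{\cal D}}
\newcommand{\del}{\partial}
\newcommand{\half}{{\textstyle\frac12}}
\begin{document}

\begin{center}
{\Large\bf Maximal families of commuting charges\\[4pt] on symmetric spaces}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The families of local commuting charges which contain a full set of primitive invariants are classified for the classical sigma-model on every compact irreducible symmetric space $G/H$, the exceptional spaces included. There is exactly one maximal family if the restricted Weyl group is simply laced, and exactly a one-parameter set of them otherwise. A single closed formula gives all the charges, and their spins are always the exponents of $G/H$ modulo its Coxeter number. The left- and right-moving families are also shown to be complete: apart from constants and Noether charges, nothing else commutes with them among local functionals polynomial in the currents and their derivatives.
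\end{abstract}

\section{Introduction}

A two-dimensional sigma-model on a symmetric space $G/H$ has a local conserved charge for each invariant polynomial on the tangent space, but most pairs of these charges fail to commute. Infinite commuting families were found for the classical groups by Evans, Hassan, MacKay and Mountain \cite{EHMM}, with a free parameter in types $B$ and $C$. Evans and Mountain \cite{EM} extended the construction to all $G/H$ with $G$ classical. Their charges are given in closed form, include a full set of primitive invariants, and have spins equal to the exponents of $G/H$ modulo a Coxeter number.

Evans \cite{Evans} later deduced from the Drinfeld-Sokolov hierarchies that such a family exists for the exceptional spaces too. He found that the closed formula of \cite{EHMM} works for $G_2$ but fails for $F_4$ and $E_8$, and left open how it might be modified. The construction has since been carried over, for classical algebras, to supersymmetric models \cite{EY} and to models with a twist function \cite{LMV}. These are all existence results. They do not say how many families a given model has, or whether a family can be enlarged.

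In this paper we settle both questions and supply the missing formula. By a {\em family\/} we mean a linear space, spanned by homogeneous invariant polynomials of positive degree, whose charges commute and which contains a full set of primitive invariants. Let $r$ be the rank of $G/H$ and $W$ its Weyl group. By a {\em coupling\/} $\kappa$ we mean a $W$-invariant assignment of real numbers to the mirrors of $W$, with sum $r$. To each coupling we shall associate a space of invariants $\K(\kappa)$, defined by (\ref{main}) below, and prove the following.
\begin{itemize}
\item[(A)] {\em Every family is contained in $\K(\kappa)$ for exactly one coupling $\kappa$.}
\item[(B)] {\em Every $\K(\kappa)$ is a family. Its members are given by the closed formula (\ref{closed}), and the number of independent charges of spin $s$ is the number of exponents congruent to $s$ modulo the Coxeter number.}
\item[(C)] {\em Choose couplings $\kappa$ and $\bar\kappa$ for the two chiralities. A local functional, polynomial in the currents and their derivatives, which commutes with the charges of both families is a linear combination of these charges, the Noether charges of $G$, and a constant.}
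\end{itemize}
In particular, the seven spaces with Weyl group $F_4$ or $G_2$ each have a continuum of families. In (C) the functional need not be $G$-invariant, and it is enough that it commute with the $2r$ primitive charges (with four charges if $r=1$).

Equation (\ref{main}) is known in other contexts. It involves the flat connections studied by Dunkl \cite{Dunkl} and Veselov \cite{Ves}, whose relation to hierarchies of hydrodynamic type is discussed in \cite{AL}, and its solutions are Dubrovin's twisted periods \cite{Dub}. For constant $\kappa$, Feigin and Silantyev \cite{FS} determined all its invariant polynomial solutions in terms of Saito's flat coordinates, so the count in (B) is theirs in that case. For non-constant $\kappa$, Feigin and Veselov \cite{FV} found the $r$ primitive solutions. What we add in (B) is a uniform proof for all spins and all couplings, together with a formula which needs only the roots and two eigenvectors of a Coxeter element. To our knowledge (A) and (C) are new even for the classical groups.

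We first set up the model. Let $G/H$ be compact, simply connected and irreducible, with $G$ covering its connected isometry group. Compact simple groups are included. The canonical variables are a map $\phi(x)$ from a circle to $G/H$ and its momentum $\pi(x)$, and the light-cone currents are the tangent vectors
\begin{equation}
u=\pi+\del_x\phi\,,\qquad v=\pi-\del_x\phi\,.
\end{equation}
Write $\g=\h+\kk$ as usual. An $H$-invariant polynomial $K$ on $\kk$ defines a covariantly constant tensor on $G/H$, and hence two charges
\begin{equation}
q[K]=\half\int dx\,K(u)\,,\qquad \bar q[K]=\half\int dx\,K(v)\,.
\end{equation}
They have spins $\pm s$ if $K$ has degree $s+1$. We write $K'$ and $K''$ for the gradient and Hessian of $K$, and $D$ for the Levi-Civita derivative along $\phi$. Hamilton's equations for $q[K]$ are $\del_t\phi=\half K'(u)$ and $D_t\pi=\half D_xK'(u)$, with similar ones for $\bar q[K]$. Since $D_t\del_x\phi=D_x\del_t\phi$, the two flows are
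\begin{align}
q[K]:&\qquad \del_t\phi=\half K'(u)\,,\qquad D_tu=D_xK'(u)\,,\qquad D_tv=0\,,\label{flow}\\
\bar q[K]:&\qquad \del_t\phi=\half K'(v)\,,\qquad D_tv=-D_xK'(v)\,,\qquad D_tu=0\,.\label{flowbar}
\end{align}
Thus every $q$ commutes with every $\bar q$. The Hamiltonian is $q[P_1]+\bar q[P_1]$, where $P_1(X)=\half X\cdot X$, and it conserves all these charges.

\section{Invariants and Hessians on $G/H$}

We need some standard facts about symmetric spaces \cite{Helg} and reflection groups \cite{Hum}. Let $\ca\subset\kk$ be a maximal abelian subspace, of dimension $r$. Every $H$-orbit in $\kk$ meets $\ca$, and restriction identifies the $H$-invariant polynomials on $\kk$ with the $W$-invariant polynomials on $\ca$. We use the same letter for both. The group $W$ is an irreducible Weyl group. For each of its mirrors choose one {\em unit\/} normal $\alpha$; sums and products over $\alpha$ always run over these normals. A point $X$ is {\em regular\/} if no $\alpha\cdot X$ vanishes.

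The invariants are generated by $r$ homogeneous primitive ones $P_1,\dots,P_r$, of degrees $s_i+1$, where $s_1=1,s_2,\dots,s_r$ are the exponents. Any $r$ algebraically independent invariants of these degrees will serve, and
\begin{equation}\label{jac}
\det(P_1',\dots,P_r')=\text{const}\cdot\prod_\alpha\alpha\cdot X
\end{equation}
with a non-zero constant. The mirrors form one $W$-orbit in types $A$, $D$, $E$ and two orbits otherwise, so the couplings form either a point or a line. The table lists the possibilities and the exceptional spaces for which they occur. The data for the classical spaces can be found in \cite{EM}.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccccl}
$W$ & exponents & $h$ & couplings & exceptional spaces\\ \hline
$A_r$ & $1,2,\dots,r$ & $r{+}1$ & point & $F_4/SO(9)$ ($r{=}1$), \ $E_6/F_4$ ($r{=}2$)\\
$B_r$ ($r{\geq}2$) & $1,3,\dots,2r{-}1$ & $2r$ & line & $E_6/SO(10){\times}U(1)$ ($r{=}2$),\\
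 & & & & $E_7/E_6{\times}U(1)$ ($r{=}3$)\\
$D_r$ ($r{\geq}4$) & $1,3,\dots,2r{-}3;\,r{-}1$ & $2r{-}2$ & point & \\
$G_2$ & $1,5$ & $6$ & line & $G_2$, \ $G_2/SO(4)$\\
$F_4$ & $1,5,7,11$ & $12$ & line & $F_4$, \ $F_4/Sp(6){\times}SU(2)$,\\
 & & & & $E_6/SU(6){\times}SU(2)$,\\
 & & & & $E_7/SO(12){\times}SU(2)$, \ $E_8/E_7{\times}SU(2)$\\
$E_6$ & $1,4,5,7,8,11$ & $12$ & point & $E_6$, \ $E_6/Sp(8)$\\
$E_7$ & $1,5,7,9,11,13,17$ & $18$ & point & $E_7$, \ $E_7/SU(8)$\\
$E_8$ & $1,7,11,13,17,19,23,29$ & $30$ & point & $E_8$, \ $E_8/SO(16)$\\ \hline
\end{tabular}
\end{center}

There is an orthogonal decomposition $\kk=\ca+\sum_\alpha\kk_\alpha$, where $\kk_\alpha$ collects the restricted roots proportional to $\alpha$. For each $Z\in\kk_\alpha$ there is a $T\in\h$ such that $[T,X]=(\alpha\cdot X)Z$ for all $X\in\ca$. Let $K$ be invariant and $X\in\ca$ regular. The gradient $K'(X)$ is orthogonal to the orbit of $X$, so it lies in $\ca$. Covariance of the gradient gives $K''(X)[T,X]=[T,K'(X)]$. Hence $K''(X)$ preserves $\ca$, and acts on $\kk_\alpha$ as the scalar
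\begin{equation}\label{lambda}
\lambda_\alpha=\frac{\alpha\cdot K'(X)}{\alpha\cdot X}\,.
\end{equation}

By (\ref{flow}), the bracket of $q[L]$ with $q[K]$ is $\half\int dx\,L'(u)\cdot D_xK'(u)$. On lifting $\phi$ to $G$, the current $u$ becomes an arbitrary loop in $\kk$, and $D_x=\del_x+[A,\,\cdot\,]$ with $A\in\h$. The term in $A$ drops out because $[K'(u),L'(u)]=0$. The bracket therefore vanishes precisely when the one-form $L'\cdot dK'$ on $\kk$ is closed, that is, when
\begin{equation}\label{hess}
[K'',L'']=0\,.
\end{equation}
In view of (\ref{lambda}), it is enough to impose this on the $r\times r$ Hessians on $\ca$. This is the commutation condition of \cite{EHMM,EM}, combined with the restriction lemma of \cite{Evans}. In the next three sections we work entirely on $\ca$.

\section{The possible commuting families}

Given a coupling $\kappa$ and a regular point $X$, define symmetric matrices depending linearly on $Y\in\ca$ by
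\begin{equation}\label{C}
C(Y)=\sum_\alpha\kappa_\alpha\,\frac{\alpha\cdot Y}{\alpha\cdot X}\,\alpha\alpha^T\,,\qquad \sum_\alpha\kappa_\alpha=r\,.
\end{equation}
They have the well-known properties \cite{Dunkl,Ves}
\begin{equation}\label{props}
C(X)=1\,,\qquad C(Y)Z=C(Z)Y\,,\qquad [C(Y),C(Z)]=0\,.
\end{equation}
The first follows from Schur's lemma and the second is evident. For the third, let $C_\Pi$ be the part of (\ref{C}) coming from the normals in a plane $\Pi$. The commutator is the sum of $[C_\Pi(Y),C_\Pi(Z)]$ over the planes spanned by pairs of normals. If $\Pi$ contains just two normals, they are orthogonal and the term vanishes. Otherwise the reflections act irreducibly on $\Pi$, so $C_\Pi(X)$ is a scalar there. Since $C_\Pi(Y)$ depends only on the projection of $Y$ to $\Pi$, all these matrices are combinations of $C_\Pi(X)$ and one other, and again they commute.

For $s\geq1$, let $\K_s(\kappa)$ be the space of invariants of degree $s+1$ which satisfy
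\begin{equation}\label{main}
K''=s\,C(K')=s\sum_\alpha\kappa_\alpha\,\frac{\alpha\cdot K'}{\alpha\cdot X}\,\alpha\alpha^T\,,
\end{equation}
and let $\K(\kappa)$ be the sum of these spaces. By (\ref{hess}) and (\ref{props}), all the corresponding charges commute.

We now show that this is the only way in which a family can arise. Suppose that $P_1,\dots,P_r$ are primitive invariants with commuting Hessians. Their gradients form a basis at each regular point, so we may {\em define\/} $C(Y)$, linearly in $Y$, by
\begin{equation}\label{Cdef}
s_i\,C(P_i')=P_i''\,.
\end{equation}
These matrices are symmetric and commute, and the case $i=1$ says that $C(X)=1$. Euler's identity $P_i''X=s_iP_i'$ gives $C(Y)X=Y$, and therefore $C(Y)Z=C(Y)C(Z)X=C(Z)Y$. So (\ref{props}) holds, and (\ref{Cdef}) can be rewritten as
\[
\del_YP_i'=s_i\,C(Y)P_i'
\]
for any constant vector $Y$. Differentiating along $Z$ and antisymmetrizing, we find that $\del_ZC(Y)-\del_YC(Z)$ annihilates each $P_i'$. The matrix-valued one-form $\Omega=C(dX)$ is therefore closed.

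By (\ref{jac}) and Cramer's rule, the coefficients of $\Omega$ are rational functions of degree $-1$, whose only singularities are simple poles on the mirrors. Near a general point of a mirror, take coordinates $\zeta=\alpha\cdot X$ and $y\in\alpha^\perp$, and write $\Omega=(a\,d\zeta+b\cdot dy)/\zeta$ with $a$ and $b$ regular. Closure requires $b=\zeta(\del_\zeta b-\del_ya)$. This shows first that $b$ vanishes on the mirror, and then, on differentiating in $\zeta$, that $a$ is a constant matrix $R_\alpha$ there. The difference $\Omega-\sum_\alpha R_\alpha\,d\log(\alpha\cdot X)$ has no poles and its coefficients have degree $-1$, so it is zero.

The identity $C(Y)Z=C(Z)Y$ now implies $(\alpha\cdot Y)R_\alpha Z=(\alpha\cdot Z)R_\alpha Y$. The symmetric matrix $R_\alpha$ thus annihilates $\alpha^\perp$, and equals $\kappa_\alpha\alpha\alpha^T$ for some real number $\kappa_\alpha$. These numbers are $W$-invariant because (\ref{Cdef}) is covariant, and their sum is the trace of $C(X)=1$. We have recovered (\ref{C}), with a coupling uniquely determined by the $P_i$.

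Finally, let $K$ be any invariant of degree $s+1$ whose Hessian commutes with each $P_i''$. The matrix $K''-sC(K')$ commutes with every $C(Y)$ and annihilates $X$. It therefore annihilates $C(Y)X=Y$ for all $Y$, so that $K\in\K_s(\kappa)$. This proves (A).

\section{The charges in closed form}

It remains to solve (\ref{main}) in polynomials. The equation is real, so we may allow complex coefficients and take real and imaginary parts at the end.

Divide the simple reflections into two sets, each with mutually orthogonal normals. Let $w_\pm$ be their products and $w=w_+w_-$ the resulting Coxeter element, of order $h$. With $\omega=e^{2\pi i/h}$, its eigenvalues are $\omega^{s_1},\dots,\omega^{s_r}$, and an eigenvector $\Lambda$ with eigenvalue $\omega$ is regular \cite{Hum}. Let $V_s$ be the eigenspace with eigenvalue $\omega^s$, and introduce the matrices
\begin{equation}
M_j(X)=\sum_\alpha\kappa_\alpha\Big(\frac{\alpha\cdot X}{\alpha\cdot\Lambda}\Big)^{j}\alpha\alpha^T\,.
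\end{equation}
We claim that {\em $K\mapsto\xi=K'(\Lambda)$ is an isomorphism from the complexification of $\K_s(\kappa)$ onto $V_s$, with inverse}
\begin{equation}\label{closed}
K(X)=\frac{(-1)^s}{s+1}\sum_{k=1}^{s}\ \sum_{\substack{j_1+\dots+j_k=s\\ j_1,\dots,j_k\geq1}}
\frac{(-s)^k\;X\cdot M_{j_k}(X)\cdots M_{j_1}(X)\,\xi}{j_1(j_1+j_2)\cdots(j_1+\dots+j_k)}\,.
\end{equation}
This implies (B). The dimension of $V_s$ is the required number of exponents. Moreover, the gradients at $\Lambda$ of the $r$ solutions with $s<h$ form a basis, so these solutions are algebraically independent and hence primitive, whatever the value of $\kappa$.

The gradient $\psi=K'$ of a solution of (\ref{main}) obeys
\begin{equation}\label{kz}
d\psi=s\,\Omega\,\psi\,,\qquad \Omega=C(dX)\,.
\end{equation}
Conversely, by (\ref{props}), any solution of (\ref{kz}) is homogeneous of degree $s$ and is the gradient of $X\cdot\psi/(s+1)$. We are thus looking for polynomial solutions of (\ref{kz}) which are $W$-equivariant. Such a solution is determined by $\xi=\psi(\Lambda)$, and $w\xi=\psi(\omega\Lambda)=\omega^s\xi$, so $\xi\in V_s$. To recover it from $\xi$ we expand about $\Lambda$.\footnote{Taylor expansion at this eigenvector was used by Satake \cite{Sat} to characterize Saito's flat coordinates.} Equation (\ref{kz}) gives
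\begin{equation}\label{ode}
\frac{d}{d\tau}\,\psi(\Lambda-\tau X)=-s\sum_{j\geq1}\tau^{j-1}M_j(X)\,\psi(\Lambda-\tau X)\,.
\end{equation}
Since $\psi$ is a homogeneous polynomial, the coefficient of $\tau^s$ in $\psi(\Lambda-\tau X)$ is $(-1)^s\psi(X)$. Solving (\ref{ode}) by iteration and extracting this coefficient yields (\ref{closed}). The fractional power of a determinant used in \cite{EHMM} has been replaced by an ordered exponential of $r\times r$ matrices.

We must still prove that every $\xi\in V_s$ occurs. For $r=1$ this is immediate, since $\psi=X^s$ is equivariant for odd $s$. Let $r\geq2$. The assertions that (\ref{closed}) is invariant, solves (\ref{main}) and has gradient $\xi$ at $\Lambda$ are polynomial identities in $\kappa$. We may therefore assume that all $\kappa_\alpha>0$ and, if there are two orbits of mirrors, that no $s\kappa_\alpha$ is an integer.

The system (\ref{kz}) is flat and $W$-covariant on the set of complex regular points. Its $r$-dimensional space of solutions near $\Lambda$ thus carries a monodromy representation of the fundamental group of the quotient by $W$: one continues $\psi$ along a path from $\Lambda$ to $g\Lambda$ and forms $g^{-1}\psi(gX)$. The invariant vectors are the single-valued equivariant solutions. The dual representation comes from
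\begin{equation}\label{dual}
d\chi=-s\,\Omega\,\chi\,,
\end{equation}
because $\psi\cdot\chi$ is constant. By Brieskorn's theorem \cite{Bri}, the fundamental group is generated by anticlockwise half-turns $T_1,\dots,T_r$ about the walls of a chamber.

Consider the path $e^{i\theta}\Lambda$, $0\leq\theta\leq2\pi/h$, which ends at $w\Lambda$. Its real part rotates in the Coxeter plane, and we choose the phase of $\Lambda$ so that it starts inside the fundamental chamber. It then crosses the mutually orthogonal walls belonging to $w_+$, followed by the images under $w_+$ of those belonging to $w_-$, and no others \cite[\S3.17]{Hum}. Each $\alpha\cdot X$ turns anticlockwise throughout. With a suitable numbering, the path therefore represents $T_1\cdots T_r$. Along it $\psi$ is simply multiplied by $e^{is\theta}$, so on values at $\Lambda$ we have
\begin{equation}\label{cox}
T_1\cdots T_r=\omega^s\,w^{-1}\,.
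\end{equation}

Next consider a half-turn about a point $X_0$ which lies on just one mirror. On the line $X_0+\zeta\alpha$, equation (\ref{dual}) reads
\[
\zeta\,\frac{d\chi}{d\zeta}=\big(-s\kappa_\alpha\,\alpha\alpha^T+O(\zeta)\big)\chi\,.
\]
The leading matrix has no positive eigenvalue, so the solutions holomorphic at $\zeta=0$ correspond bijectively to their values $\chi(0)\in\alpha^\perp$. The half-turn preserves these values, and so it fixes this hyperplane of solutions. It is not the identity, however. If there are two orbits of mirrors, its square has the eigenvalue $e^{-2\pi is\kappa_\alpha}\neq1$. If there is one orbit, all half-turns are conjugate, and they cannot all be trivial because $w$ in (\ref{cox}) is not a scalar. It follows that the solutions of (\ref{dual}) fixed by a half-turn are exactly the holomorphic ones.

An invariant solution of (\ref{dual}) therefore extends across the general points of each mirror, and so everywhere by Hartogs' theorem. Being homogeneous of degree $-s$, it must vanish.

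Return now to (\ref{kz}). By duality, each $T_i-1$ has rank one, with image spanned by a vector $a_i$, say. The $a_i$ are linearly independent, since a covector annihilating them all would be an invariant solution of (\ref{dual}). Let $\psi$ be the solution with $\psi(\Lambda)=\xi\in V_s$. By (\ref{cox}),
\[
0=(T_1\cdots T_r-1)\psi=\sum_{i=1}^r(T_i-1)\,T_{i+1}\cdots T_r\,\psi\,.
\]
As in the usual argument for products of reflections, the $i$th term is a multiple of $a_i$ and so each term vanishes. Taking $i=r,r-1,\dots,1$ in turn shows that every $T_i$ fixes $\psi$. Thus $\psi$ is single-valued and equivariant. At each mirror it solves an equation with a regular singular point and non-negative exponents $0$ and $s\kappa_\alpha$, so it has no pole there. It is therefore entire and homogeneous of degree $s$, and hence a polynomial. This completes the proof of (B).

\section{Some examples}

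When $W$ is simply laced there is only one coupling, so (\ref{closed}) must reproduce the charges of \cite{EHMM,EM,Evans}. For $E_6$, $E_7$ and $E_8$ it gives explicit expressions for the charges whose existence was shown in \cite{Evans}, and (A) says that no other family exists.

For $W=B_r$, put $p_m=\sum_iX_i^m$ and let $\kappa_1$ be the coupling of the mirrors $X_i=\pm X_j$. The off-diagonal entries of (\ref{main}) show that the quartic solution is $p_4-\frac32\kappa_1p_2^2$. This is the quartic member of the family
\[
\frac1{\kappa_1}\prod_i(1-\tau^2X_i^2)^{s\kappa_1/2}\,\Big|_{\tau^{s+1}}\qquad(s~\text{odd})
\]
found in \cite{EHMM}, with a limit understood at $\kappa_1=0$. The free parameter observed there is thus the coupling, and by (A) there is no further freedom.

For $W=F_4$, let $\kappa_1$ belong to the twelve mirrors $X_i=\pm X_j$ and $\kappa_2$ to the other twelve, so that $\kappa_1+\kappa_2=\frac13$. The sextic invariants are spanned by $p_2^3$ and the harmonic polynomial $I=p_6-\frac54p_2p_4+\frac5{16}p_2^3$. Since we know that a solution exists, we can find it from the trace of (\ref{main}), which is $\Delta K=s\sum_\alpha\kappa_\alpha\lambda_\alpha$. For $I$, the sums of $\lambda_\alpha$ over the two orbits are $-\frac32p_2^2$ and $+\frac32p_2^2$. For $p_2^3$ both sums are $72p_2^2$, and the Laplacian is $48p_2^2$. The spin-five density is therefore
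\begin{equation}
K=I+\tfrac5{48}(\kappa_1-\kappa_2)\,p_2^3\,.
\end{equation}
For $W=G_2$, put $z=X_1+iX_2$ and let $\kappa_1$ belong to the mirrors ${\rm Im}\,z^3=0$, so that $\kappa_1+\kappa_2=\frac23$. The same method gives
\begin{equation}\label{g2}
K={\rm Re}\,z^6+\tfrac{15}4(\kappa_1-\kappa_2)\,|z|^6\,,
\end{equation}
and the family obtained in \cite{Evans} from the seven-dimensional representation is the one with $\kappa_1=\kappa_2$. In both cases every primitive sextic appears, up to scale, for exactly one coupling. So on these seven spaces {\em any\/} primitive charge of spin five belongs to a unique maximal family.

The last example also shows that the primitive invariants cannot be dropped from the hypothesis of (A). The Weyl group of $A_2$ is contained in that of $G_2$, so each $G_2$ family gives infinitely many commuting charges in the $SU(3)$ model. These do not include the cubic invariant, and by (\ref{g2}) they lie in the unique $A_2$ family only when $\kappa_2=0$.

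\section{Charges involving derivatives}

We turn to (C). By a {\em local functional\/} we mean $\int dx\,f$, where $f$ is a polynomial in the vectors $D_x^nu$ and $D_x^nv$ ($n\geq0$) whose coefficients are arbitrary smooth tensor fields on $G/H$. The {\em degree\/} of a term is its number of factors, and its {\em weight\/} is the degree plus the number of derivatives.

Let the {\em test invariants\/} of $\K(\kappa)$ be its primitive members $P_1,\dots,P_r$, together with $P_1^2$ if $r=1$. We suppose only that $\int dx\,f$ commutes with $q[K]$ for the test invariants of $\K(\kappa)$, and with $\bar q[K]$ for those of $\K(\bar\kappa)$. The substitution $\phi(x)\to\phi(Nx)$, $\pi(x)\to N\pi(Nx)$, with $N$ a positive integer, multiplies a functional of weight $n$ by $N^n$. Different weights can therefore be treated separately, and we take $f$ to have weight $n$.

The problem can be reduced to one for periodic fields $u$ and $v$ with values in the vector space $\kk$. In place of (\ref{flow}) and (\ref{flowbar}) we then have the flat flows
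\begin{equation}\label{flat}
\del_tu=\del_xK'(u)\,,\quad\del_tv=0\,;\qquad\qquad \del_tv=-\del_xK'(v)\,,\quad\del_tu=0\,.
\end{equation}
We shall prove the following lemma in the next section.

\noindent{\em Flat lemma: a polynomial in $u$, $v$ and their derivatives, whose integral is conserved by the flows (\ref{flat}) for the respective test invariants, equals $Q(u)+\bar Q(v)$ plus a total derivative, for some polynomials $Q$ and $\bar Q$ on $\kk$.}

To apply it, define the {\em leading part\/} of a density at a point $p\in G/H$ by keeping the terms of lowest degree, evaluating their coefficients at $p$, and replacing $D_x$ by $\del_x$. We first note that if a density of weight at least two has identically vanishing integral, then its leading part is a total derivative. Indeed, take $\phi=\epsilon y(x)$ and $\pi=\epsilon z(x)$ in normal coordinates at $p$. At lowest order in $\epsilon$, the leading part has zero integral for $u,v=z\pm\del_xy$. Let $E$ and $\bar E$ be its variational derivatives with respect to $u$ and $v$. Varying $z$ and $y$ gives $E+\bar E=0$ and $\del_x(E-\bar E)=0$. As $E$ and $\bar E$ have positive weight, both vanish, which is what we asserted. In particular, such a density is zero if it contains no derivatives.

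Now let $n\geq1$, and let $d$ be the lowest degree occurring in $f$. Under a flow (\ref{flow}) or (\ref{flowbar}) of spin $\pm s$, the flat terms (\ref{flat}) raise the degree by $s-1$. The variation of the coefficient tensors raises it by $s$, and the curvature terms from $[D_t,D_x]$ raise it by $s+1$. The part of $\del_tf$ of degree $d+s-1$ is thus the flat time derivative of the leading part of $f$. By the previous paragraph, the leading part of $f$ satisfies the hypothesis of the flat lemma at each $p$.

If $d<n$, every term of this leading part contains derivatives, and the lemma says that it equals $\del_xg_p$. The polynomial $g_p$, taken without constant term, is unique and depends linearly on the coefficients of $f$, so it defines a density $g$ on the whole of $G/H$. Subtracting $\del_xg$ from $f$ raises $d$ and leaves the functional unchanged. After finitely many steps $d=n$, and the lemma gives
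\[
f=Q(u)+\bar Q(v)\,,
\]
where $Q$ and $\bar Q$ are symmetric tensor fields of degree $n$.

Under the flow of $\bar q[P_1]$, using $\del_x\phi=\half(u-v)$, we now find
\begin{equation}\label{last}
\del_tf+\del_x\bar Q(v)=\half(\nabla_vQ)(u)+\half(\nabla_u\bar Q)(v)\,.
\end{equation}
The right-hand side has zero integral and contains no derivatives of $u$ or $v$, so it vanishes. For $n\geq2$ its two terms have different degrees in $u$, and so $Q$ and $\bar Q$ are covariantly constant. The holonomy group of $G/H$ is $H$ acting on $\kk$, so they are given by invariant polynomials. The last paragraph of section 3 then shows that $Q\in\K(\kappa)$ and $\bar Q\in\K(\bar\kappa)$.

For $n=1$ we have $f=(Q+\bar Q)\cdot\pi+(Q-\bar Q)\cdot\del_x\phi$. The parts of the right-hand side of (\ref{last}) symmetric and antisymmetric in $u$ and $v$ say that $Q+\bar Q$ is a Killing vector and that $Q-\bar Q$ is a closed one-form. The first gives a Noether charge, and the second integrates to zero since $G/H$ is simply connected. For $n=0$ the same flow gives $\int dx\,\nabla_vf=0$ for all $\pi$, so $f$ is constant. This establishes (C), subject to the flat lemma.

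\section{Further properties of the flows}

The proof of the lemma depends on the eigenvalues of the Hessians. We show first that, for $X$ in a dense open subset of $\ca$:
\begin{itemize}
\item[(i)] the joint eigenspaces in $\kk$ of the Hessians of the test invariants are $r$ lines in $\ca$, together with the spaces $\kk_\alpha$;
\item[(ii)] if $e$ is a unit vector field along one of these lines, then for some test invariant the corresponding eigenvalue $\mu$ satisfies $\del_e\mu\neq0$.
\end{itemize}
The second property is genuine nonlinearity in the sense of Lax \cite{Lax}.

At a regular point the vectors $P_i''X=s_iP_i'$ span $\ca$. The joint eigenspaces within $\ca$ are therefore lines, and they vary smoothly with $X$. By (\ref{lambda}) and the same spanning property, different $\kk_\alpha$ have different joint eigenvalues.

For $r=1$, property (ii) holds for the quartic invariant. For $r\geq2$, suppose that it fails on an open set. Along an integral curve of $e$, the eigenvalues $\mu_i$ of the $P_i''$ are then constant, and so are the vectors $c_i=P_i'-\mu_iX$. Since $P_1'=X$, equation (\ref{jac}) becomes
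\begin{equation}\label{linear}
\det(X,c_2,\dots,c_r)=\text{const}\cdot\prod_\alpha\alpha\cdot X
\end{equation}
on the curve, and in particular $c_2,\dots,c_r$ are independent. Contracting $P_i''X=s_iP_i'$ with $e$ shows that
\[
\half(s_i-1)\mu_i\,X\cdot X+s_i\,c_i\cdot X\qquad(i=2,\dots,r)
\]
are constant along the curve, which is therefore an arc of a line or a circle. On it, a linear function of $X$ is a polynomial, or a trigonometric polynomial, of degree at most one. Degrees add under multiplication, so (\ref{linear}) forces all but one of the normals to be orthogonal to $e$. But the normals still span $\ca$ when any one of them, $\alpha$, is removed. Indeed, by irreducibility there is another normal $\beta$ not orthogonal to $\alpha$, and $\alpha$ is a combination of $\beta$ and its mirror image in $\alpha^\perp$. This contradiction proves (ii).

To finish (i), differentiate (\ref{lambda}) along $e$ to obtain $(\alpha\cdot X)\,\del_e\lambda_\alpha=(\mu-\lambda_\alpha)\,\alpha\cdot e$. If $\mu=\lambda_\alpha$ on an open set for every test invariant, then $\del_e\mu=0$ there, contrary to (ii).

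We can now prove the flat lemma. Let $E$ and $\bar E$ be the variational derivatives of the conserved functional. Conservation under the first flow in (\ref{flat}) means that $\int dx\,E\cdot\del_xK'(u)=0$. Varying $u$, and using the symmetry of the second variation, gives
\begin{equation}\label{E}
\del_tE=K''(u)\,\del_xE\,.
\end{equation}
For $K=P_1$ the operator $\del_t$ is the part of $\del_x$ which acts on $u$, so (\ref{E}) says that $E$ does not depend on $v$. Likewise $\bar E$ does not depend on $u$. It remains to show that $E$ contains no derivatives, the argument for $\bar E$ being the same.

Equation (\ref{E}) respects the gradings by degree and by number of derivatives. Suppose then that $E\neq0$ is a solution of degree $d$ with $k\geq1$ derivatives in each term. Write $u_n=\del_x^nu$, and let $E^0$ be the part of $E$ with the fewest factors $u_n$, $n\geq1$. After a rotation by $H$, we may assume that $E^0$ is non-zero at a point $u=X\in\ca$ where (i) and (ii) hold. Choose a joint eigenspace $U$ in which $E^0$ has a non-zero component, and let $\mu$ denote the eigenvalue of $K''$ on $U$.

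The terms of (\ref{E}) with the fewest differentiated factors are found by freezing the undifferentiated $u$ at $X$. Polarize $E^0$ in its differentiated factors, and evaluate it on waves $e^{p_jx}Y_j$, where $Y_j$ is a joint eigenvector with eigenvalue $\mu_j$. The $U$-component is a polynomial in the $p_j$, and (\ref{E}) says that its product with $\sum_j(\mu_j-\mu)p_j$ is zero for every test invariant. It therefore vanishes unless all the $Y_j$ lie in $U$. Thus {\em the $U$-component of $E^0$ involves only the $U$-components of the $u_n$}. By (i) there are two cases to consider.

First let $U$ be spanned by $e\in\ca$. Choose a test invariant as in (ii), and use $y=\mu$ as a parameter on the integral curve $\gamma$ of $e$ through $X$. The flow preserves fields of the form $u=\gamma(y(x))$, on which it reads $\del_ty=y\,\del_xy$. On such fields $\eta=e\cdot E$ is a polynomial in $y_n=\del_x^ny$ ($n\geq1$), with coefficients depending on $y$. It is non-zero by the italicized statement. Put $\D=\del_t-y\,\del_x$. Then $\D y=0$, so that $\D e=0$, and (\ref{E}) gives $\D\eta=0$. On the other hand,
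\[
\D y_1=y_1^2\,,\qquad \D y_n=(n+1)\,y_1y_n+(\text{terms without }y_1)\quad(n\geq2)\,.
\]
Consider the monomials $y_1^{j_1}y_2^{j_2}\cdots$ in $\eta$ with the largest $j_1$. Their contributions to the highest power of $y_1$ in $\D\eta$ are obtained by multiplying each by $\big(j_1+\sum_{n\geq2}(n+1)j_n\big)y_1$. This factor is non-zero because $k\geq1$, so $\D\eta\neq0$, a contradiction.

Now let $U=\kk_\alpha$. The centralizer in $H$ of the mirror $\alpha^\perp\subset\ca$ acts transitively on the unit sphere in $\mathbb R\alpha+\kk_\alpha$, as for any symmetric space of rank one \cite{Helg}. Near our chosen point, a field in $\ca+\kk_\alpha$ can be written $u=X_\perp+\rho\,\nu(\theta)$. Here $X_\perp\in\alpha^\perp$, and $\nu$ is a point of the sphere near $\alpha$, with local coordinates $\theta$. This $u$ is conjugate to $X=X_\perp+\rho\alpha$, so that $K'(u)=K'(X)_\perp+\lambda_\alpha\rho\,\nu$. Each flow therefore preserves such fields, and with $\D=\del_t-\lambda_\alpha\del_x$ it reads
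\[
\del_tX=\del_xK'(X)\,,\qquad \D\theta=0\,.
\]
The tangent space to the sphere is an eigenspace of $K''(u)$ with eigenvalue $\lambda_\alpha$. By (\ref{E}), the components $\eta=E\cdot\del\nu/\del\theta$ then obey $\D\eta=0$, and by the italicized statement they are not all zero.

From $\del_t\rho=\del_x(\lambda_\alpha\rho)$ it follows that $\D$ commutes with $\rho^{-1}\del_x$, and hence annihilates all the quantities $\theta_n=(\rho^{-1}\del_x)^n\theta$. Express $\eta$ in terms of the $\theta_n$ and $X_n=\del_x^nX$, for $n\geq0$. If $X_N$ were the highest of the latter to appear, the coefficient of $X_{N+1}$ in $\D\eta=0$ would give
\[
(K''-\lambda_\alpha)\,\frac{\del\eta}{\del X_N}=0
\]
for every test invariant, which (i) forbids. So $\eta$ depends on the $\theta_n$ alone. Under $u\to cu$ we have $\theta_n\to c^{-n}\theta_n$, and hence $\eta\to c^{-k}\eta$. But $E$ is a polynomial of degree $d$, so $\eta\to c^d\eta$. This is again a contradiction, and the flat lemma and (C) are proved.

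\section{Comments}

The pattern of spins found in \cite{EHMM,EM} is not special to the tensors chosen there. Once a full set of primitive charges is required to commute, all the higher charges are determined, and their spins must be the exponents modulo $h$. By (C), the two chiral families, the constants, and the Noether charges of a Cartan subalgebra of $\g$ together span a maximal commutative subalgebra of the Poisson algebra of local functionals.

Our results concern polynomial densities, and do not cover the non-polynomial or non-local charges which come from the Lax connection \cite{EF}. Nor have we classified the commuting sets which omit some primitive invariant, of which section 5 gave examples. Everything here is classical. It would be interesting to know whether quantization selects particular couplings when $W$ is not simply laced, and whether (\ref{closed}) can be used to extend the results of \cite{EY,LMV} to the exceptional algebras.

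\end{document}
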